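\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\def\sat{\operatorname{sat}}
\def\reg{\operatorname{reg}}
\def\vol{\operatorname{vol}}
\def\mm{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\FF{\mathbb F}
\def\OO{\mathcal O}
\def\e{\varepsilon}
\def\ls{\leqslant}
\def\gs{\geqslant}
\newcommand{\Hm}[1]{\operatorname{H}^0_{\mm}(#1)}
\newcommand{\ddd}[1]{\,\mathrm{d}{#1}}

\title{Undecidability of the $\e$-Multiplicity}
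\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H15, 13D45, 14C20, 03D35}

\begin{document}

\begin{abstract}
The $\e$-multiplicity of monomial and determinantal ideals is given by explicit integrals, but no general way of calculating it is known. We prove that none exists. There is a number $d$ such that no algorithm decides, for a homogeneous ideal of $\QQ[x_1,\dots,x_d]$, whether its $\e$-multiplicity equals a given integer, whether it is rational, or whether it is algebraic. This remains true for ideals with linear powers, and in every positive characteristic. The $\e$-multiplicity can nevertheless be approximated to any precision, so that comparing it with an integer is exactly as hard as the halting problem.
\end{abstract}

\maketitle

\section{Introduction}

Two invariants extend the Hilbert-Samuel multiplicity to ideals that are not primary to the maximal ideal. The first is the $j$-multiplicity of Achilles and Manaresi \cite{AM}. It is the multiplicity of a finitely generated module over the associated graded ring, so for an ideal of a polynomial ring it is an integer that Gr\"obner bases can find; see also \cite{NU}. The second is the $\e$-multiplicity of Ulrich and Validashti \cite{UV}, which detects integral dependence and was introduced with a view to equisingularity theory. Cutkosky proved that it exists as a limit, first in analytically unramified rings \cite{Cut2} and recently in all noetherian local rings \cite{Cut3}. It can be irrational, by an example of Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST}.

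Much of the work on the $\e$-multiplicity asks how to calculate it. Jeffries and Monta\~no \cite{JM} expressed it as a volume for monomial ideals. Jeffries, Monta\~no and Varbaro \cite{JMV} expressed it as the integral of a polynomial over a polytope for ideals of minors and pfaffians of generic matrices. In both cases it is a rational number. Das, Dubey, Roy and Verma \cite{DDRV} proved rationality in two-dimensional standard graded domains, and gave an algorithm for ideals whose saturated Rees algebra is noetherian. Das, Roy and Trivedi \cite{DRT} wrote the $\e$-multiplicity of a homogeneous ideal as the integral of a density function. These results leave two questions open. Is there a method that calculates $\e(I)$ for every ideal? Is there at least a test for its rationality? We answer both in the negative.

Let $K$ be $\QQ$ or $\overline{\FF}_p$. Our main results are the following.
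\begin{itemize}
\item[(i)] Theorem~\ref{main}: From a polynomial $P$ with integer coefficients one can compute a homogeneous ideal $I_P$ of a polynomial ring over $K$, and an integer $r$, such that $\e(I_P)=r$ if $P$ has no zero in natural numbers and $\e(I_P)>r$ otherwise.
\item[(ii)] Corollary~\ref{undecidable}: In a fixed polynomial ring with sufficiently many variables, no algorithm decides whether $\e(I)$ equals a given integer, whether it is rational, or whether it is algebraic. This holds already for ideals with linear powers.
\item[(iii)] Proposition~\ref{approx} and Corollary~\ref{halting}: One can compute $\e(I)$ to any prescribed precision. Hence deciding whether $\e(I)$ differs from a given integer is equivalent to the halting problem.
\end{itemize}

\vspace{2mm}

Recall that for a homogeneous ideal $I$ of a $d$-dimensional standard graded $K$-algebra $R$, with irrelevant ideal $\mm$, the {\it $\e$-multiplicity} is
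\[\e(I)=\lim_{s\to\infty}\frac{d!}{s^d}\,\lambda\big(\Hm{R/I^s}\big)\,,\]
where $\lambda$ denotes length. One says that $I$ has {\it linear powers} if all its powers have linear resolutions. Such ideals satisfy the hypothesis under which \cite[Theorem~3.1]{JMV} reduces the $j$-multiplicity to the degree of the fiber cone. Thus the two multiplicities behave very differently even on this class.

That $\e$-multiplicities are governed by volumes of divisors is known from \cite{CHST,Fu,DRT}. Section~\ref{sec:volumes} contains the form of this link that we need. If $M$ and $H$ are ample divisors on a smooth projective variety, then
\begin{equation}\label{intro1}\tag{\dag}
\int_0^\infty\vol(M-tH)\ddd t
\end{equation}
is, up to a known factor, the $\e$-multiplicity of an ideal of a polynomial ring. So is any sum of such integrals. The reason is Theorem~\ref{hypersurface}, which lifts an ideal from a reduced hypersurface to the ambient polynomial ring without changing its $\e$-multiplicity.

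In Section~\ref{sec:two} we compute two volume functions. One lives on an abelian surface, and its support is bounded by a parabola. The other lives on a rational threefold, and its support is bounded by the polygon joining the integer points of the same parabola. The gap between the two curves closes exactly at the integers.

There are two obstacles to exploiting this. Volumes can be added and multiplied but not subtracted. Moreover \eqref{intro1} does not see a single volume: it averages over a half-line that ends in the ample cone, and along this half-line all the structure that we want to use disappears. Section~\ref{sec:admissible} deals with both. We construct an algebra of functions that become sums of volume functions after adding a polynomial. We then arrange that the polynomial contributes an explicit element of $\QQ[\pi]$ to the integral, and we cancel this contribution. The main theorem follows in Section~\ref{sec:main}, and Section~\ref{sec:approx} treats approximation.

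Several ideas come from elsewhere. Split projective bundles over a product of elliptic curves were introduced by Cutkosky \cite{Cut1}, and K\"uronya, Lozovanu and Maclean \cite{KLM} used them to obtain a transcendental volume. Our threefold is a relative of the varieties of Wehler type studied in \cite{CO}. The transfer of Diophantine problems to real inequalities by means of a periodic function goes back to Richardson \cite{Ri}. Hatami and Norine \cite{HN} used a polygon inscribed in a parabola for the same purpose, in their work on graph densities.

\section{Preliminaries}

Throughout, $K$ is $\QQ$ or $\overline{\FF}_p$, and $S=K[x_1,\dots,x_d]$ with the standard grading. All ideals are homogeneous. A {\it variety} is smooth, projective and geometrically connected over $K$. For a real number $x$ we put $x_+=\max\{x,0\}$.

All our constructions are effective. They use standard Gr\"obner basis computations (kernels, saturations, global sections, Hilbert polynomials), rational linear algebra, and searches that are guaranteed to terminate, such as the search for a very ample multiple of an ample divisor. We will not repeat this at each step.

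\begin{lemma}\label{variable}
Let $J$ be an ideal of a reduced standard graded algebra $R$, and let $N\gs1$. The ideal $J+(z^N)$ of $R[z]$ has $\e$-multiplicity $N\e(J)$.
\end{lemma}
\begin{proof}
For $N=1$ use the decomposition $R[z]/(J,z)^s=\bigoplus_{i<s}(R/J^{s-i})z^i$. In general, note that $R[z]$ is free of rank $N$ over $R[z^N]$.
\end{proof}

Suppose that $I\subseteq S$ is generated in degrees at most $t$. Then $\bigoplus_s(I^s)_{\ls ts}$ is a standard graded algebra of dimension at most $d+1$, generated by $I_{\ls t}$. Therefore
\[\mu(I,t)=\lim_{s\to\infty}\frac{d!}{s^d}\dim_K(I^s)_{\ls ts}\]
is an integer that one can compute.

\begin{lemma}\label{truncation}
Given a nonzero ideal $I\subseteq S$, one can compute $t$ such that $\reg(I^s)\ls ts$ for all $s\gs1$. For such $t$ the ideal $I_{\gs t}$ has linear powers, and $\e(I_{\gs t})=\e(I)+\mu(I,t)$.
\end{lemma}
\begin{proof}
As in \cite{CHT}, a bigraded free resolution of the Rees algebra gives an explicit linear bound for $\reg(I^s)$. We have $(I_{\gs t})^s=(I^s)_{\gs ts}$, which has a linear resolution and has colength $\dim_K(I^s)_{<ts}$ in $I^s$.
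\end{proof}

The {\it volume} of a divisor $L$ on an $n$-dimensional variety $X$ is
\[\vol(L)=\lim_{s\to\infty}\frac{n!}{s^n}\,h^0(X,sL)\,.\]
It extends to a continuous function on $N^1(X)_\RR$, homogeneous of degree $n$. It equals $L^n$ on nef classes, and it is positive exactly on the big cone, which is open and convex. See \cite[Section~2.2.C]{Laz}, and \cite{LM} for arbitrary characteristic. By the K\"unneth formula, the volume of $L_1\boxtimes L_2$ on $X_1\times X_2$ is a binomial coefficient times $\vol(L_1)\vol(L_2)$.

\begin{lemma}[Bundle Lemma]\label{bundle}
Let $D_1,\dots,D_m$ be $\QQ$-divisors on a variety $X$. There are a variety $X'$, a rational number $c>0$, and a rational linear map $(L,s)\mapsto[L,s]$ from $N^1(X)_\RR\times\RR^m$ to $N^1(X')_\RR$ with the following properties.
\begin{itemize}
\item[(a)] If all $s_i\gs0$, then
\[\vol[L,s]=c\int_{[0,s_1]\times\dots\times[0,s_m]}\vol\Big(L+\sum u_iD_i\Big)\ddd u\,.\]
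\item[(b)] A rational class $[L,s]$ is ample if all $s_i>0$ and all the classes $L+\sum u_iD_i$ with $u_i\in\{0,s_i\}$ are ample.
\end{itemize}
\end{lemma}
\begin{proof}
After rescaling we may assume that the $D_i$ are integral. Let $X'$ be the fiber product over $X$ of the bundles $\PP(\OO\oplus\OO(D_i))$, and let $[L,s]$ be the class of $\OO(s_1,\dots,s_m)$ twisted by the pullback of $L$. For integral $L$ and $s\gs0$, its direct image on $X$ is
\[\mathcal V=\bigoplus_{0\ls u\ls s}\OO\Big(L+\sum u_iD_i\Big)\,.\]
Taking sections gives Riemann sums for the integral in (a), and the real case follows by homogeneity and continuity. In case (b), all summands of $\mathcal V$ are ample, and $[L,s]$ is the restriction of $\OO(1)$ under the Segre-Veronese embedding $X'\subseteq\PP(\mathcal V)$.
\end{proof}

\section{$\e$-multiplicity and volumes of divisors}\label{sec:volumes}

We first show that $\e$-multiplicities on a reduced hypersurface already occur in the ambient polynomial ring.

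\begin{thm}\label{hypersurface}
Let $d\gs3$, and let $f\in S$ be a nonconstant form that is coprime to $g=\partial f/\partial x_1$. Put $R=S/(f)$. For an ideal $\fa\subseteq S$, set $J=\fa R$ and $I=(f)+g^2\fa$. Then
\[\lambda\big(\Hm{S/I^s}\big)=\sum_{i=1}^s\lambda\big(\Hm{R/J^i}\big)\]
for all $s$. In particular $\e(I)=\e(J)$.
\end{thm}
\begin{proof}
Put $z=f/g^2$ and $A=S[z]\subseteq S_g$. Since $f$ and $g^2$ are coprime, the only relation on $z$ is $g^2z=f$. Hence $A/zA=R$ and $A=S+zA$.

Let $\fc=(f,g^2)$. Division by $g^{2s}$ gives a surjective $S$-linear map $\fc^s\to A/z^sA$. Its kernel is $\fc^s\cap f^sA=f^sS$, because $g$ is a nonzerodivisor modulo $f^s$. This kernel is contained in $I^s$. The image of $I^s$ is $\sum_{i<s}z^i\fa^{s-i}$, which is also the image of $(z,\fa)^sA$. Thus $\fc^s/I^s\cong A/(z,\fa)^sA$. The module $S/\fc^s$ is either zero or Cohen-Macaulay of dimension $d-2>0$, so
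\begin{equation}\label{eqA}
\Hm{S/I^s}\cong\Hm{A/(z,\fa)^sA}\,.
\end{equation}

By Taylor's formula there is $h\in S[y]$ such that, over $A$,
\[f(x_1+gy,x_2,\dots,x_d)=g^2\big(z+y+y^2h(y)\big)\,.\]
By Hensel's lemma, $z+y+y^2h(y)=0$ has a solution $y\in zA/z^sA$. The substitution $x_1\mapsto x_1+gy$ therefore defines a $K$-algebra section $R\to A/z^sA$ of the reduction modulo $z$. The induced map $R[z]/(z^s)\to A/z^sA$ is an isomorphism, since it is one on the $z$-adic associated graded rings.

On both sides, $(z,\fa)$ is the preimage of $J$ and $(z,\mm)$ is the preimage of $\mm R$. As $z$ is nilpotent, the right side of \eqref{eqA} has the same length as the $\mm$-torsion of $R[z]/(z,J)^s=\bigoplus_{i<s}(R/J^{s-i})z^i$.
\end{proof}

\begin{cor}\label{sum}
Given ideals $I_1,I_2\subseteq S$ and positive integers $N_1,N_2$, one can compute an ideal of $S[z_1,z_2]$ whose $\e$-multiplicity is $N_1\e(I_1)+N_2\e(I_2)$.
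\end{cor}
\begin{proof}
Let $R=S[z_1,z_2]/(z_1z_2)$. Put $J_i=I_i+(z_i^{N_i})\subseteq S[z_i]$ and $J=z_1J_1+z_2J_2\subseteq R$. The ring $R/(z_1^s,z_2^s)$ is free over $S$, so it has no $\mm$-torsion, and
\[(z_1^s,z_2^s)/J^s\cong S[z_1]/J_1^s\oplus S[z_2]/J_2^s\,.\]
By Lemma~\ref{variable}, $\e(J)=N_1\e(I_1)+N_2\e(I_2)$. The derivative of $z_1z_2$ in the direction $(1,1)$ is $z_1+z_2$, so Theorem~\ref{hypersurface} applies after a linear change of coordinates.
\end{proof}

A {\it presentation} of a real number $\alpha$ consists of an ideal $I$ of a polynomial ring over $K$, a positive integer $N$ and a rational number $r$ such that
\[\e(I)=N\alpha+r\,.\]
We say that $\alpha$ is {\it presentable} if a presentation can be computed from the data that define $\alpha$. Rational numbers are presentable. By Lemma~\ref{variable} and Corollary~\ref{sum}, so are sums and positive rational multiples of presentable numbers.

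\begin{prop}\label{ray}
Let $X$ be a variety of dimension $n\gs1$, and let $L,H$ be $\QQ$-divisors on $X$. Suppose that $H$ and $L+TH$ are ample, where $T\in\QQ$. Then
\[\Theta=\int_{-\infty}^T\vol(L+\tau H)\ddd\tau\]
is presentable, by an ideal in $n+2$ variables.
\end{prop}
\begin{proof}
Put $M=L+TH$, so that $\Theta=\int_0^\infty\vol(M-tH)\ddd t$. Multiplying $M$ and $H$ by a common integer, we may assume that they are very ample and that $h^0(H)\gs n+2$. Then $n+2$ general sections of $H$ define a finite morphism which is birational onto a hypersurface $f=0$ in $\PP^{n+1}$. As $f$ is irreducible and $K$ is perfect, $f$ is coprime to one of its partial derivatives. By Theorem~\ref{hypersurface}, it suffices to find an ideal $J$ of $R=K[x_1,\dots,x_{n+2}]/(f)$ with $\e(J)=(n+1)\Theta$.

For $s\gs0$ put $\Gamma_s=\bigoplus_{m\in\ZZ}H^0(X,sM+mH)$. The ring $\overline R=\Gamma_0$ is finite and birational over $R$, so there is a nonzero form $c$ with $c\overline R\subseteq R$. Choose $k$ and a nonzero section $h$ of $kH-M$ that is divisible by $c$. Then $h^s\Gamma_s\subseteq R$ for $s\gs1$. Let $U=H^0(X,M)$ and
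\[J=hU\overline R\subseteq R\,,\qquad\text{so that}\qquad J^s=h^sU^s\overline R\,.\]
The ideal $h^s\Gamma_s$ consists of all the forms of $\overline R$ that vanish on the divisor of $h^s$, so $R/h^s\Gamma_s$ has no $\mm$-torsion. Since $U$ has no base points, $\Gamma_s/U^s\overline R$ has finite length. Therefore
\[\Hm{R/J^s}\cong\Gamma_s/U^s\overline R\,.\]

We count the degrees $m\gs0$ and $m<0$ separately. The ring $\bigoplus_{s,m\gs0}H^0(sM+mH)$ is a finite module over its subring $\overline R[U]$. The quotient of the two is $\mm$-torsion, so it vanishes in all degrees $m$ beyond a bound that does not depend on $s$. Hence the degrees $m\gs0$ contribute $O(s^n)$ to the length. The negative degrees contribute
\[\sum_{m\gs1}h^0(sM-mH)=\frac{s^{n+1}}{n!}\,\Theta+o(s^{n+1})\,.\]
Indeed, the terms decrease with $m$ and vanish beyond a linear function of $s$, so the sum is squeezed between upper and lower Riemann sums of $\Theta$. As $\dim R=n+1$, we get $\e(J)=(n+1)\Theta$.
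\end{proof}

\section{Two volume functions}\label{sec:two}

\subsection{The parabola}
Let $E$ be an elliptic curve over $K$. On $E\times E$ let $F_1,F_2$ be the two fiber classes and $\Delta$ the diagonal. The class $aF_1+b(\Delta-F_1-F_2)+cF_2$ has self-intersection $2(ac-b^2)$. On an abelian surface big classes are ample. So, for $a>0$, this class is ample exactly when $ac>b^2$, and its volume is
\begin{equation}\label{parabola}
2(ac-b^2)_+\,.
\end{equation}

\subsection{The polygon}
Let $W\subseteq\PP^1\times\PP^1\times\PP^2$ be defined by
\[z_0u_0^2y_0^2+z_1(u_0^2y_1^2+u_0u_1y_0y_1+u_1^2y_0^2)+z_2u_1^2y_1^2=0\,.\]
The three coefficients of $z_0,z_1,z_2$ have no common zero. Thus $W$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$, and it is smooth in every characteristic. Let $H_0,H_1,F$ be the pullbacks of the three hyperplane classes. We put coordinates on their span by declaring
\[H_0=(1,0,0)\,,\qquad H_1=(1,1,1)\,,\qquad F=(0,0,2)\,,\]
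and we set $H_n=(1,n,n^2)$ for all $n\in\ZZ$. Note that $(3,1,3)=2H_0+H_1+F$ is ample.

\begin{prop}\label{polygon}
For $n\in\ZZ$ and $\alpha,\beta,\gamma\gs0$,
\[\vol(\alpha H_n+\beta H_{n+1}+\gamma F)=6\gamma\,(\alpha\beta+\alpha\gamma+\beta\gamma)\,.\]
All other classes in the span of $H_0,H_1,F$ have volume zero.
\end{prop}
\begin{proof}
For $n=0$ the class is nef. The formula then follows from $H_0H_1F=1$, $H_0F^2=H_1F^2=2$ and $H_0^2=H_1^2=F^3=0$.

Write the equation of $W$ as $Au_0^2+Bu_0u_1+Cu_1^2$, where
\[A=z_0y_0^2+z_1y_1^2\,,\qquad B=z_1y_0y_1\,,\qquad C=z_1y_0^2+z_2y_1^2\,.\]
The forms $A,B,C$ have exactly two common zeros in $\PP^1\times\PP^2$. So the projection $W\to\PP^1\times\PP^2$ is a separable double cover away from two curves of $W$. Its covering involution $\iota$ is an isomorphism in codimension one, and therefore preserves volumes. It fixes $H_1$ and $F$. The divisor $A=0$ on $W$ is the sum of the divisor $u_1=0$ and of its image under $\iota$, whence
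\[\iota^*H_0=2H_1+F-H_0=H_2\,.\]
The rule $H_n\mapsto H_{2-n}$ defines a linear map that agrees with $\iota^*$ on the basis $H_0,H_1,H_2$, so it is $\iota^*$. Similarly, the symmetry $u\leftrightarrow y$ of $W$ acts by $H_n\mapsto H_{1-n}$. The composite sends $H_n$ to $H_{n+1}$ and fixes $F$. This proves the formula for all $n$.

The union of the cones spanned by $H_n,H_{n+1},F$ is a closed convex cone. It contains an ample class in its interior, and the volume vanishes on its boundary. Since the big cone is convex, no class outside is big.
\end{proof}

We will use the restriction of this function to an affine plane:
\[v(a,b)=\vol(a,b,1+a)\,.\]
The function interpolating $\xi^2$ linearly between consecutive integers is $\xi^2+\{\xi\}(1-\{\xi\})$, where $\{\xi\}$ is the fractional part. Hence, for $a>0$ and $\xi=b/a$,
\begin{equation}\label{support}
v(a,b)>0\quad\Longleftrightarrow\quad 1+\frac1a>\xi^2+\{\xi\}(1-\{\xi\})\,.
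\end{equation}

For $n\gs2$ or $n\ls-3$, the $n$-th cone of Proposition~\ref{polygon} meets our plane in the triangle $\Delta_n$ with vertices $(0,0)$, $p_n$ and $p_{n+1}$, where $p_n=(1,n)/(n^2-1)$. These triangles lie in $[0,\frac13]\times[-\frac23,\frac23]$. Write $v=v_0+v_1$, where $v_1$ equals $v$ on their union and vanishes elsewhere. Up to a set of measure zero, $v_0$ is given by a rational polynomial on each of four rational polyhedra, and it vanishes outside them. Finally, put
\[\omega(h)=\int_{a\gs h}v_1(a,b)\ddd a\ddd b\,.\]
This function is constant for $h\ls0$ and zero for $h\gs\frac13$.

\begin{lemma}\label{pi}
Let $q\in\QQ[h]$, and let $0\ls h_0\ls h_1$ be rational. Then $\omega(0)$ and $\int_{h_0}^{h_1}q(h)\omega(h)\ddd h$ are computable elements of $\QQ[\pi]$, of degree bounded in terms of $\deg q$.
\end{lemma}
\begin{proof}
By Fubini's theorem, each of these numbers has the form $\int\tilde q(a)v_1(a,b)\ddd a\ddd b$. Here $\tilde q$ is piecewise polynomial, with rational coefficients and finitely many rational breakpoints. Each triangle $\Delta_n$ contributes a rational number, and on all but finitely many triangles $\tilde q$ is one and the same polynomial.

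Parametrize $\Delta_n$ by $(a,b)=\sigma_1p_n+\sigma_2p_{n+1}$, with $(\sigma_1,\sigma_2)$ in the standard triangle. In the notation of Proposition~\ref{polygon},
\[\alpha=\frac{\sigma_1}{n^2-1}\,,\qquad\beta=\frac{\sigma_2}{n(n+2)}\,,\qquad\gamma=\frac{1-\sigma_1-\sigma_2}2\,,\]
and the Jacobian is $1/\big((n^2-1)n(n+2)\big)$. So for large $|n|$ the contribution of $\Delta_n$ is $\rho(n)$, where $\rho$ is one rational function over $\QQ$ that serves for both signs of $n$. We have $\rho(n)=O(n^{-4})$, and the poles of $\rho$ lie in $\{-2,-1,0,1\}$.

Expand $\rho$ in partial fractions and sum symmetrically over $|n|\gs n_0$. Up to a rational number, the sum of $(n-i)^{-e}$ is $0$ if $e$ is odd, and is $2\zeta(e)\in\QQ\pi^e$ if $e$ is even.
\end{proof}

\section{Admissible functions}\label{sec:admissible}

Consider $\RR^{m+1}$ with coordinates $(w_1,\dots,w_m,\tau)$, and fix rational numbers $\eta_1,\dots,\eta_m$. All affine maps below have rational coefficients. The {\it slope} $\ell'$ of an affine map $\ell$ on $\RR^{m+1}$ is its derivative in the direction $(\eta_1,\dots,\eta_m,1)$. Thus $w_i'=\eta_i$ and $\tau'=1$.

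A function is {\it basic} if it is a positive rational multiple of $\vol\circ\,\ell$, where $\ell\colon\RR^{m+1}\to N^1(X)_\RR$ is an affine map with ample slope and $X$ is a variety. Products of basic functions are basic. Taking $X=\PP^1$, we see that $\ell_+$ is basic for every real affine function $\ell$ with $\ell'>0$.

For $R>0$ put
\[\Omega_R=\{(w,\tau)\,:\,\tau\gs0,\ |w_i|\ls R(1+\tau)\text{ for all }i\}\,.\]
A function $f$ on the half-space $\tau\gs0$ is {\it admissible} if, for every $R$, one can compute $C\in\QQ[\tau]$ and expressions of $C+f$ and $C-f$ on $\Omega_R$ as finite sums of basic functions. Admissible functions are continuous, and they remain admissible when new variables are added.

\begin{lemma}\label{algebra}
The admissible functions form a $\QQ$-algebra. It contains:
\begin{itemize}
\item[(a)] all polynomials in $w$ and $\tau$ with rational coefficients;
\item[(b)] $\ell_+^2$, for every affine function $\ell$ with $\ell'\neq0$;
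\item[(c)] $Q_+^2$ and $(-Q)_+^2$, where $Q=(1+\tau)c-b^2$ and $b,c$ are affine functions with $c'>(b')^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Closure under sums and rational multiples is clear. For products, use
\[2(C_1C_2\pm f_1f_2)=(C_1+f_1)(C_2\pm f_2)+(C_1-f_1)(C_2\mp f_2)\,.\]

Fix $R$, and let $s=\kappa(1+\tau)$ with $\kappa$ a large integer. If $\ell$ is affine, then $s\pm\ell$ are positive on $\Omega_R$ and have positive slope. This proves (a).

We use the following criterion. Suppose that, on each $\Omega_R$, both $f$ and $p-f$ are sums of basic functions for some polynomial $p$. Then $f$ is admissible. Indeed, by (a) there is $C$ such that $C\pm p$ are sums of basic functions. Then so are $C$, $C+f$, and $C-f=(C-p)+(p-f)$.

For (b), suppose first that $\ell'>0$. Then $\ell_+^2$ is basic. On $\Omega_R$ we have
\[s^2-\ell_+^2=2\int_0^{s-\ell}(\ell+u)_+\ddd u\,,\]
which is basic by Lemma~\ref{bundle} applied to $\PP^1$. If $\ell'<0$, write $\ell_+^2=\ell^2-(-\ell)_+^2$.

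For (c), put $a=1+\tau$. By \eqref{parabola}, $Q_+$ and $Q_+^2$ agree with basic functions for $\tau\gs0$. For large $\kappa$ we have $Q+as\gs0$ on $\Omega_R$, and there
\[(Q+as)^2-Q_+^2=2a\int_0^s\big(a(c+u)-b^2\big)_+\ddd u\,.\]
The right side is basic, by Lemma~\ref{bundle} applied to $E\times E$ and the divisor $F_2$. Finally, $(-Q)_+^2=Q^2-Q_+^2$.
\end{proof}

We call an admissible function {\it localized} if it has bounded support and vanishes for $\tau\gs1$.

\begin{lemma}\label{semialgebraic}
Let $G_1,\dots,G_r\in\QQ[w_1,\dots,w_l]$, and let $U$ be the subset of $(0,1)^l$ where all the $G_h$ are positive. Suppose that $\eta_1,\dots,\eta_l$ are nonzero. One can compute further variables $w_{l+1},\dots,w_m$, slopes for them, and a localized admissible function $f\gs0$, such that the projection of $\{f>0,\ \tau>0\}$ to $\RR^l$ is $U$.
\end{lemma}
\begin{proof}
Put $\hat w_i=w_i$ for $i\ls l$. Using $4xy=(x+y)^2-(x-y)^2$ repeatedly, we find affine functions $\ell_i(w_1,\dots,w_{i-1})$, for $l<i\ls m$, with the following property. If $\hat w_i=\ell_i(\hat w_1,\dots,\hat w_{i-1})^2$, then every monomial in $w_1,\dots,w_l$ of degree at most $\max\deg G_h$ is an affine function of $\hat w=(\hat w_1,\dots,\hat w_m)$. In particular $G_h=\Lambda_h(\hat w)$ with $\Lambda_h$ affine.

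Choose recursively $\eta_i>1+(\ell_i')^2$ for $i>l$, and consider the inequalities
\begin{equation}\label{system}
\begin{aligned}
&\tau<1\,,\qquad 0<w_i<1&&(i\ls l)\,,\\
&(1+\tau)(w_i-\tau)<\ell_i(w)^2<(1+\tau)(w_i+\tau)&&(i>l)\,,\\
&\Lambda_h(w)>N\tau&&(h\ls r)\,.
\end{aligned}
\end{equation}
For $\tau>0$, the second line gives $|w_i-\ell_i(w)^2|\ls\tau(1+\ell_i(w)^2)$. By induction on $i$, the first two lines therefore bound $w$, and they imply $|w_i-\hat w_i|\ls N_0\tau$ for a computable constant $N_0$. Choose $N$ so large that they also imply $|\Lambda_h(w)-G_h|\ls N\tau$, and that $N>\Lambda_h'$ for all $h$. Then every solution of \eqref{system} with $\tau>0$ projects to $U$.

Conversely, given a point of $U$, define recursively $w_i=\ell_i(w)^2/(1+\tau)$ for $i>l$. This solves \eqref{system} for small $\tau>0$.

Write each inequality of \eqref{system} as $\phi>0$, and let $f$ be the product of the functions $\phi_+^2$. They are all admissible by Lemma~\ref{algebra}.
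\end{proof}

The next statement removes the averaging in \eqref{intro1}.

\begin{prop}\label{integration}
Let $k\gs0$. Suppose that the variables $w_i$ include $a_1,b_1,\dots,a_k,b_k$, with slopes $a_j'=3$ and $b_j'=1$. Put $V=\prod_{j=1}^kv(a_j,b_j)$. If $f$ is a localized admissible function, then
\[\alpha=\int_{\tau\gs0}\tau\,Vf\ddd w\ddd\tau\]
is presentable.
\end{prop}
\begin{proof}
{\it Step 1: $\alpha+\beta$ is presentable, for an explicit integral $\beta$.}
Choose a positive integer $R$ such that $|w_i-\eta_i\tau|\ls R$ on the support of $f$. Put $R_i=R+j$ if $w_i=a_j$, and $R_i=R+k+2$ for all the other variables. For $0<\delta\ls1$ and $\tau\gs0$ consider the box
\[B(\tau)=\{w\,:\,|w_i-\eta_i\tau|\ls R_i+\delta\tau\text{ for all }i\}\,.\]
All these boxes lie in one region $\Omega_{R'}$, independent of $\delta$. Choose $C\in\QQ[\tau]$ such that $C+f$ is a sum of basic functions on $\Omega_{R'}$. Each $v(a_j,b_j)$ is basic, because $(3,1,3)$ is ample. So on $\Omega_{R'}$ the function $V(C+f)$ is a finite sum of positive rational multiples of functions
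\[\vol\Big(L+\tau H+\sum(w_i-\eta_i\tau)D_i\Big)\,,\qquad H\text{ ample}\,.\]

Fix a rational $\delta$ so small that, for each of these summands, all the classes $H+\delta\sum\pm D_i$ are ample. Apply Lemma~\ref{bundle} with $s_i=2(R_i+\delta\tau)$. It shows that, for $\tau\gs0$, the integral of each summand over $B(\tau)$ is a positive rational multiple of $\vol(L'+\tau H')$ with $H'$ ample. Taking the product with $\PP^1$ multiplies this function by $\tau_+$. By Proposition~\ref{ray}, for a large integer $T$ the number
\[\int_0^T\tau\int_{B(\tau)}V(C+f)\ddd w\ddd\tau\]
is presentable. It equals $\alpha+\beta$, where
\begin{equation}\label{beta}
\beta=\int_0^Tp(\tau)\prod_{j=1}^k\beta_j(\tau)\ddd\tau\,.
\end{equation}
Here $p\in\QQ[\tau]$, and $\beta_j(\tau)$ is the integral of $v$ over the rectangle $B_j(\tau)$ obtained by projecting $B(\tau)$ to the $(a_j,b_j)$-plane.

\vspace{1mm}
{\it Step 2: $\beta$ is a computable element of $\QQ[\pi]$, and $\beta\in\QQ$ if $k=0$.}
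The last claim is clear. In general, split $v=v_0+v_1$. The integral of $v_0$ over $B_j(\tau)$ is a piecewise polynomial function of $\tau$, with rational coefficients and finitely many rational breakpoints.

The smallest value of $a_j$ on $B_j(\tau)$ is
\[h_j(\tau)=(3-\delta)\tau-R-j\,.\]
If $h_j(\tau)\ls1$, then $\tau\ls(R+k+1)/2$, and so $B_j(\tau)$ contains $[h_j(\tau),1]\times[-1,1]$. Hence the integral of $v_1$ over $B_j(\tau)$ is $\omega(h_j(\tau))$ for all $\tau\gs0$.

The functions $h_j$ differ from one another by nonzero integers. Therefore the intervals on which $0\ls h_j\ls\frac13$ are pairwise disjoint. Outside its own interval, $\omega(h_j(\tau))$ equals $0$ or $\omega(0)\in\QQ[\pi]$. So $[0,T]$ splits into finitely many intervals with rational endpoints, on each of which the integrand of \eqref{beta} has the form
\[p_0(\tau)+p_1(\tau)\,\omega(h_j(\tau))\]
for a single index $j$, with $p_0,p_1\in\QQ[\pi][\tau]$. Now apply Lemma~\ref{pi}.

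\vspace{1mm}
{\it Step 3: every element of $\QQ[\pi]$ is presentable.}
Take new variables $y_0,y_1,y_2$ with slopes $\frac12,0,0$, and put
\begin{equation}\label{gdef}
g=\big((1+\tau)y_0-y_1^2\big)_+^2\,\big((1+\tau)(1+\tau-y_0)-y_2^2\big)_+^2\,.
\end{equation}
This function is admissible by Lemma~\ref{algebra}(c), and its support is bounded over $0\ls\tau\ls1$. Integrating first with respect to $y_0$, we find
\begin{equation}\label{gint}
\int g\ddd y=\frac1{30(1+\tau)}\int\big((1+\tau)^2-y_1^2-y_2^2\big)_+^5\ddd{y_1}\ddd{y_2}=\frac{\pi}{180}(1+\tau)^{11}\,.
\end{equation}
Apply Steps 1 and 2 with $k=0$ to the function $\pm(1-\tau)_+^2g_1\cdots g_i$, where $g_1,\dots,g_i$ are copies of $g$ in disjoint sets of variables. The resulting integral is $\pm\pi^i$ times a computable positive rational number. Hence $\pi^i$ and $-\pi^i$ are presentable for every $i$.

It follows that $\alpha=(\alpha+\beta)+(-\beta)$ is presentable.
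\end{proof}

\section{Multiplicities and Diophantine equations}\label{sec:main}

\begin{thm}\label{main}
Let $K$ be $\QQ$ or $\overline{\FF}_p$. There is an algorithm which takes a polynomial $P\in\ZZ[\xi_1,\dots,\xi_k]$ of degree at most $D$, and returns homogeneous ideals $I_P,J_P\subseteq K[x_1,\dots,x_d]$ and positive integers $r,r',N,N'$ such that
\[\e(I_P)=r+N\alpha_P\,,\qquad\e(J_P)=r'+N'\pi\alpha_P\,.\]
Here $\alpha_P$ is a nonnegative real number, and it is positive if and only if $P$ has a zero in $\NN^k$. The number $d$ depends only on $k$ and $D$.
\end{thm}
\begin{proof}
We may assume $D\gs1$. Replacing $\xi_j$ by $\xi_j-2$, we may look for zeros of $P$ in $\{2,3,\dots\}^k$. Let $\|P\|$ be one plus the sum of the absolute values of the coefficients of $P$. For $(a,b)\in(0,1)^{2k}$ put
\[\xi_j=\frac{b_j}{a_j}\,,\qquad\rho=a_1\cdots a_k\,,\qquad\theta=\frac{\rho^D}{2^{D+1}D\|P\|}<\frac14\,.\]
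Let $U\subseteq(0,1)^{2k}$ be defined by
\begin{equation}\label{U}
a_j<\frac12\,,\qquad1+\frac1{a_j}<\xi_j^2+\theta\quad(j=1,\dots,k)\,,\qquad|P(\xi)|<\frac12\,.
\end{equation}
After clearing denominators, these are strict polynomial inequalities in $(a,b)$ of degree at most $kD+2$. We claim that $V=\prod v(a_j,b_j)$ is positive somewhere on $U$ if and only if $P$ has a zero in $\{2,3,\dots\}^k$.

Suppose that $V>0$ at a point of $U$, and let $n_j$ be an integer nearest to $\xi_j$. Comparing \eqref{support} with \eqref{U} gives $\{\xi_j\}(1-\{\xi_j\})<\theta$, and so $|\xi_j-n_j|<2\theta$. Since $\xi_j^2>3-\theta$, we have $n_j\gs2$. Both $\xi$ and $n$ lie in the cube $[0,2/\rho]^k$. By the mean value theorem,
\[|P(\xi)-P(n)|\ls D\|P\|(2/\rho)^{D-1}\cdot2\theta=\frac\rho2<\frac12\,.\]
Thus $|P(n)|<1$, which forces $P(n)=0$.

Conversely, suppose that $P(n)=0$ with all $n_j\gs2$. For $\sigma>0$ put $a_j=1/(n_j^2-1+\sigma)$ and $b_j=n_ja_j$. Then $V>0$ by \eqref{support}. As $\sigma\to0$ the number $\theta$ has a positive limit, so the point lies in $U$ for small $\sigma$. This proves the claim.

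Give $a_j$ and $b_j$ the slopes $3$ and $1$, and let $f$ be the function that Lemma~\ref{semialgebraic} attaches to $U$. Define
\[\alpha_P=\int_{\tau\gs0}\tau\,(1+\tau)^{11}\,Vf\ddd w\ddd\tau\,.\]
The integrand is continuous and nonnegative. By the claim, $\alpha_P>0$ exactly when $P$ has a zero. Proposition~\ref{integration}, applied to $(1+\tau)^{11}f$, shows that $\alpha_P$ is presentable. Applied to $180fg$, with $g$ as in \eqref{gdef}, it shows by \eqref{gint} that $\pi\alpha_P$ is presentable. Using Lemma~\ref{variable} we clear the denominators of $r$ and $r'$. Using Corollary~\ref{sum} we make them positive, by adding a large multiple of $\e(\mm)=1$.

It remains to count variables. The following quantities are bounded in terms of $k$ and $D$ alone:
\begin{itemize}
\item[1)] the numbers of variables and inequalities in \eqref{system};
\item[2)] the number of basic summands in Proposition~\ref{integration}, the dimensions of the varieties that carry them, and the degree of $C$;
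\item[3)] the degree of $\beta$ as a polynomial in $\pi$.
\end{itemize}
Indeed, the coefficients of $P$ affect only the rational constants in these constructions. So we use Proposition~\ref{ray} and Corollary~\ref{sum} a bounded number of times, in bounded dimension. By Lemma~\ref{variable} we can then add variables until a fixed number $d$ is reached.
\end{proof}

The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma} provides a polynomial $\Pi\in\ZZ[e,\xi_1,\dots,\xi_k]$ with the following property: for $e\in\NN$, the polynomial $\Pi(e,\xi)$ has a zero in $\NN^k$ if and only if the $e$-th Turing machine halts. We apply Theorem~\ref{main} to these polynomials, for which $k$ and $D$ are fixed.

\begin{cor}\label{undecidable}
Let $K$ be $\QQ$ or $\overline{\FF}_p$. For all sufficiently large $d$, none of the following questions about homogeneous ideals of $K[x_1,\dots,x_d]$ can be decided by an algorithm.
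\begin{itemize}
\item[(a)] Given $I$ and an integer $r$, is $\e(I)=r$?
\item[(b)] Given $I$, is $\e(I)$ rational?
\item[(c)] Given $I$, is $\e(I)$ algebraic?
\item[(d)] Given $J\subseteq I$, is $\e(J)=\e(I)$?
\end{itemize}
Questions {\rm(a)}, {\rm(b)} and {\rm(c)} remain undecidable for ideals with linear powers.
\end{cor}
\begin{proof}
Part (a) is immediate. If $P$ has no zero, then $\e(I_P)$ and $\e(J_P)$ are both integers. If $P$ has a zero, then at least one of them is transcendental, because
\[\pi=\frac{N(\e(J_P)-r')}{N'(\e(I_P)-r)}\,.\]
So an algorithm for (b) or (c), applied to both ideals, would decide whether $P$ has a zero.

For (d), choose a nonzero form $h\in I_P$ and put $J=h\cdot(x_1^r,x_2,\dots,x_d)\subseteq I_P$. Since $S/(h^s)$ has no $\mm$-torsion, $\e(J)=r$.

The last assertion follows from Lemma~\ref{truncation}, which changes the $\e$-multiplicity by a computable integer.
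\end{proof}

\begin{remark}
The $\e$-multiplicity does not change under extension of the base field. So Corollary~\ref{undecidable} applies to ideals of $\mathbb C[x_1,\dots,x_d]$ with rational coefficients. It also has a consequence for provability. Apply Theorem~\ref{main} to a machine that searches for a contradiction in ZFC. If ZFC is consistent, we obtain an ideal $I$ and an integer $r$ for which $\e(I)=r$ is true but cannot be proved in ZFC.
\end{remark}

\begin{remark}
The number $d$ given by our proof is very large, and our ideals are not radical. We do not know the least $d$ for which Corollary~\ref{undecidable} holds, nor whether it holds for prime ideals.
\end{remark}

\section{Approximation}\label{sec:approx}

The obstruction found above concerns exact values only. To show this we use the method of Ein, Lazarsfeld and Smith \cite{ELS}. The approximating numbers are close relatives of the Amao multiplicities that appear in \cite{Cut3}.

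\begin{prop}\label{approx}
Let $I\subseteq S$ be a nonzero ideal, and choose $t$ as in Lemma~\ref{truncation}. Put $\fa_s=(I^s)^{\sat}$. For $m\gs d$, the computable rational number
\[\e_m=\frac{\mu(\fa_{m-d+1},tm)}{m^d}-\mu(I,t)\]
satisfies $0\ls\e_m-\e(I)\ls d^2t^d/m$.
\end{prop}
\begin{proof}
Since $\reg(I^s)\ls ts$, the ideal $\fa_s$ is generated in degrees at most $ts$ and agrees with $I^s$ in degrees at least $ts$. Hence
\[\Lambda:=\lim_{s\to\infty}\frac{d!}{s^d}\dim_K(\fa_s)_{\ls ts}=\e(I)+\mu(I,t)\,.\]

Put $n=m-d+1$. Let $\mathcal J$ be the asymptotic multiplier ideal of the family $\fa_\bullet$ with exponent $m$; in positive characteristic, use the asymptotic test ideal. By subadditivity, $\fa_{ms}\subseteq\mathcal J^s$ for all $s$. Away from $\mm$ the family $\fa_\bullet$ consists of the powers of $I$, so Skoda's theorem gives $\mathcal J\subseteq\fa_n$. For these two facts see \cite[Chapters~9 and~11]{Laz}, and \cite{HY,HT} for test ideals. Thus
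\[\fa_{ms}\subseteq\fa_n^s\subseteq\fa_{ns}\,.\]
The first inclusion gives $\Lambda\ls\mu(\fa_n,tm)/m^d$. For the second, count the degrees up to $tns$ in $\fa_{ns}$, and the degrees between $tns$ and $tms$ in $S$. This gives
\[\frac{\mu(\fa_n,tm)}{m^d}\ls\Lambda\Big(\frac nm\Big)^d+t^d\Big(1-\Big(\frac nm\Big)^d\Big)\ls\Lambda+\frac{d^2t^d}m\,.\qedhere\]
\end{proof}

\begin{cor}\label{halting}
For all sufficiently large $d$, the set of pairs $(I,r)$, with $I\subseteq K[x_1,\dots,x_d]$ homogeneous, $r\in\ZZ$ and $\e(I)\neq r$, is recursively enumerable and is many-one equivalent to the halting problem.
\end{cor}
\begin{proof}
The set is recursively enumerable by Proposition~\ref{approx}, and the halting problem reduces to it by Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{DDRV}

\bibitem[AM]{AM} R. Achilles, M. Manaresi, {\it Multiplicity for ideals of maximal analytic spread and intersection theory}, J. Math. Kyoto Univ. 33 (1993), 1029--1046.

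\bibitem[CO]{CO} S. Cantat, K. Oguiso, {\it Birational automorphism groups and the movable cone theorem for Calabi-Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. 137 (2015), 1013--1044.

\bibitem[Cu1]{Cut1} S. D. Cutkosky, {\it Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. 53 (1986), 149--156.

\bibitem[Cu2]{Cut2} S. D. Cutkosky, {\it Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. 264 (2014), 55--113.

\bibitem[Cu3]{Cut3} S. D. Cutkosky, {\it Limits of Amao multiplicities and epsilon multiplicity}, arXiv:2608.12238.

\bibitem[CHST]{CHST} S. D. Cutkosky, H. T. H\`a, H. Srinivasan, E. Theodorescu, {\it Asymptotic behavior of the length of local cohomology}, Canad. J. Math. 57 (2005), 1178--1192.

\bibitem[CHT]{CHT} S. D. Cutkosky, J. Herzog, N. V. Trung, {\it Asymptotic behaviour of the Castelnuovo-Mumford regularity}, Compositio Math. 118 (1999), 243--261.

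\bibitem[DDRV]{DDRV} S. Das, S. Dubey, S. Roy, J. K. Verma, {\it Computing epsilon multiplicities in graded algebras}, arXiv:2402.11935.

\bibitem[DRT]{DRT} S. Das, S. Roy, V. Trivedi, {\it Density functions for epsilon multiplicity and families of ideals}, arXiv:2311.17679.

\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld, K. E. Smith, {\it Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem[Fu]{Fu} M. Fulger, {\it Local volumes of Cartier divisors over normal algebraic varieties}, Ann. Inst. Fourier 63 (2013), 1793--1847.

\bibitem[HT]{HT} N. Hara, S. Takagi, {\it On a generalization of test ideals}, Nagoya Math. J. 175 (2004), 59--74.

\bibitem[HY]{HY} N. Hara, K. Yoshida, {\it A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003), 3143--3174.

\bibitem[HN]{HN} H. Hatami, S. Norine, {\it Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. 24 (2011), 547--565.

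\bibitem[JM]{JM} J. Jeffries, J. Monta\~no, {\it The $j$-multiplicity of monomial ideals}, Math. Res. Lett. 20 (2013), 729--744.

\bibitem[JMV]{JMV} J. Jeffries, J. Monta\~no, M. Varbaro, {\it Multiplicities of classical varieties}, Proc. London Math. Soc. 110 (2015), 1033--1055.

\bibitem[KLM]{KLM} A. K\"uronya, V. Lozovanu, C. Maclean, {\it Volume functions of linear series}, Math. Ann. 356 (2013), 635--652.

\bibitem[La]{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LM]{LM} R. Lazarsfeld, M. Musta\c t\u a, {\it Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Ma]{Ma} Yu. Matiyasevich, {\it Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[NU]{NU} K. Nishida, B. Ulrich, {\it Computing $j$-multiplicities}, J. Pure Appl. Algebra 214 (2010), 2101--2110.

\bibitem[Ri]{Ri} D. Richardson, {\it Some undecidable problems involving elementary functions of a real variable}, J. Symbolic Logic 33 (1968), 514--520.

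\bibitem[UV]{UV} B. Ulrich, J. Validashti, {\it Numerical criteria for integral dependence}, Math. Proc. Cambridge Philos. Soc. 151 (2011), 95--102.

\end{thebibliography}

\end{document}
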